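# A short proof of the structure theorem for finitely generated pro-p groups acting on pro-p trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatzidakis and Zalesskii showed that a finitely generated pro-$p$ group acting on a pro-$p$ tree, with finitely many maximal vertex stabilizers up to conjugacy, is the fundamental group of a reduced finite graph of groups with these stabilizers as vertex groups. Their proof rests on the structure theory of virtually free pro-$p$ groups. We give a proof from the definition of a pro-$p$ tree, using only Fitting's lemma and compactness. We show that the printed assertion that the edge groups equal edge stabilizers is false in general, and prove its sharp replacement. The same method proves their splitting theorem exactly as stated.

## 1. Introduction

### Previous results

If a pro-$p$ group $G$ acts on a pro-$p$ tree $T$ with finite quotient, the Bass–Serre structure theorem holds as usual (Zalesskii–Melnikov [ZM]). However, a finitely generated $G$ need not have an invariant subtree with finite quotient.

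Herfort, Zalesskii and Zapata [HZZ] treated virtually free actions, and Snopce and Zalesskii [SZ] treated procyclic edge stabilizers. Wilton and Zalesskii [WiZ] obtained decompositions over possibly infinite profinite graphs. The general finite decomposition is the main theorem of Chatzidakis and Zalesskii. We use the numbering of its arXiv version.

> **[CZ, Theorem 5.1].** Let $G$ be a finitely generated pro-$p$ group acting on a pro-$p$ tree $T$ with finitely many maximal vertex stabilizers up to conjugation. Then $G$ is the fundamental group of a reduced finite graph of pro-$p$ groups in which each vertex group is a maximal vertex stabilizer and each edge group is an edge stabilizer.

By [CZ, Corollary 5.2], the graph has as many vertices as there are conjugacy classes of maximal vertex stabilizers.

The only proof I know of is the one in [CZ], whose main lemma is still used in [Z2]. It considers the virtually free quotients $G/\widetilde U$, where $U$ is open and normal and $\widetilde U$ is generated by the vertex stabilizers in $U$. These quotients are decomposed by the Herfort–Zalesskii structure theorem [HZ]. The decompositions are then made compatible, using a finiteness theorem for reduced decompositions [WeZ], and one passes to the limit.

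### Results

Write $d(G)$ for the minimal number of generators of $G$.

**Theorem A.** *Let $G$ be a finitely generated pro-$p$ group acting on a pro-$p$ tree $T$. Suppose that the maximal vertex stabilizers form $n<\infty$ conjugacy classes, represented by $G_{v_1},\dots,G_{v_n}$.*

**(a)** *There is a pro-$p$ $G$-tree $S$ with vertex set $Gv_1\sqcup\dots\sqcup Gv_n$ and at most $d(G)+n-1$ orbits of edges. The associated finite graph of pro-$p$ groups is proper and reduced, and has fundamental group $G$. Its $n$ vertex groups are conjugates of $G_{v_1},\dots,G_{v_n}$.*

**(b)** *For each edge group $H$ and each open normal subgroup $U$ of $G$, there is an edge $e$ of $T$ with*
$$H\le G_e\le HU.$$
*In particular, $H$ is an intersection of edge stabilizers of $T$.*

**(c)** *Every edge group equals an edge stabilizer of $T$ in each of the following cases:*

1. *the edge stabilizers of $T$ form a closed set in the space $\varprojlim_U\mathrm{Sub}(G/U)$ of closed subgroups, for example finitely many conjugacy classes;*
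2. *some open subgroup of $G$ meets every edge stabilizer of $T$ trivially;*
3. *$G$ has some decomposition as a proper finite graph of pro-$p$ groups whose $n$ vertex groups are conjugates of $G_{v_1},\dots,G_{v_n}$ and whose edge groups are edge stabilizers of $T$.*

Theorem A differs from the quoted statement in that the edge groups are in general only limits of edge stabilizers. **This change is forced: Example 6 is a counterexample to the quoted statement.** By (c)(3), whenever a decomposition of the kind asserted in [CZ] exists, ours is one. The introduction of [CZ] also asserts that the groups in the graph are finitely generated. That clause is absent from their Theorem 5.1, and Example 7 shows that it too is false.

The other principal result of [CZ], their Theorem 4.2, needs no change.

**Theorem B.** *A finitely generated pro-$p$ group acting on a pro-$p$ tree $T$ without a fixed vertex splits non-trivially, as an amalgamated free pro-$p$ product or a pro-$p$ HNN extension, over the stabilizer of an edge of $T$.*

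What is new is the proof, the corrected description (b), (c) of the edge groups, and the examples. We keep only the vertices $W=\bigcup Gv_i$ and look for new edges. This amounts to finding an invariant basis of the augmentation kernel of $\mathbb F_p[[W]]$ made of differences $b-a$. At each finite level this kernel is a direct summand of a permutation module on pairs $(a,b)$, and we discard orbits of pairs until a basis remains. No result on free or virtually free pro-$p$ groups is used in the proofs of Theorems A and B.

Part (a) is a pro-$p$ analogue of a theorem of Dicks and Dunwoody [DD] on retracts of vertex sets of abstract trees with finite edge stabilizers. Permutation modules were used for virtually free pro-$p$ groups in [HZ, Z1]. Lemma 2 is the usual Krull–Schmidt exchange argument.

## 2. Conventions and standard lemmas

Subgroups are closed, maps are continuous, and $k=\mathbb F_p$. For generalities on profinite spaces and modules see [RZ].

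For a profinite space $Z$, let $I(Z)$ be the kernel of the augmentation $\varepsilon:k[[Z]]\to k$. We identify a map from $Z$ to a finite vector space with its linear extension to $k[[Z]]$. For a profinite $U$-module $M$, let $[U,M]$ be the closed span of the elements $(u-1)m$, and put $M_U=M/[U,M]$. Thus $k[[Z]]_U=k[[U\backslash Z]]$.

In a profinite $G$-space every stabilizer lies in a maximal one. This follows from Zorn's lemma, since a chain of stabilizers has a common fixed point by compactness.

As in [CZ], a *profinite graph* is a profinite space $T$ with a non-empty closed subset $V$ of vertices and two retractions $d_0,d_1:T\to V$. The set $T\setminus V$ of edges need not be closed. Put $\delta t=d_1t-d_0t$. The graph is a *pro-$p$ tree* if $\delta$ induces an isomorphism
$$k[[T]]/k[[V]]\longrightarrow I(V).$$
A pro-$p$ tree therefore has the following property.

> **(T)** Every map $c$ from $T$ to a finite vector space that vanishes on $V$ equals $\sigma\delta$ for a unique linear map $\sigma$ on $I(V)$. If $c$ is equivariant, so is $\sigma$.

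A graph of pro-$p$ groups is *proper* if its vertex groups embed in its fundamental group. It is *reduced* if, for every edge that is not a loop, the edge group is a proper subgroup of both adjacent vertex groups.

In the following lemmas $G$ is any pro-$p$ group.

**Lemma 1 (extension).** *Let $Z$ be a profinite $G$-space and $W\subseteq Z$ a closed invariant subset, possibly empty. Let $Q$ be a finite $G$-set in which every $G_z$, $z\in Z$, has a fixed point. Then every $G$-map $q:W\to Q$ extends to a $G$-map $Z\to Q$.*

*Proof.* Write $Z=\varprojlim Z_i$ with $Z_i$ finite quotient $G$-sets. Call a point of $Z_i$ bad if its stabilizer fixes no point of $Q$. The transition maps send bad points to bad points. No $z=(z_i)$ has all its coordinates bad: the group $G_z=\bigcap_iG_{z_i}$ lies in the open stabilizer of a point of $Q$, so some $G_{z_i}$ does too. Hence $Z_i$ has no bad points for large $i$.

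For large $i$, the map $q$ also factors through the image of $W$ in $Z_i$. Extend it over each remaining orbit of $Z_i$ by sending a representative to a point fixed by its stabilizer. ∎

**Lemma 2 (exchange).** *Let $Y$ be a finite $G$-set and $\beta:k[Y]\to M$ a split epimorphism of $G$-modules. Then $\beta$ restricts to an isomorphism $k[X]\to M$ for some invariant subset $X\subseteq Y$.*

*Proof.* Take a minimal invariant $X$ for which $k[X]\to M$ is a split epimorphism, and suppose that the kernel is non-zero. The kernel is a direct summand, so it contains an indecomposable direct summand $L$ of $k[X]$.

Let $\pi:k[X]\to L$ be a projection, and let $\pi_O:k[X]\to k[O]$ be the coordinate projection for each orbit $O\subseteq X$. Then $1_L=\sum_O\pi\pi_O|_L$. By Fitting's lemma $\mathrm{End}_G(L)$ is local, so some $\pi\pi_O|_L$ is invertible. Thus $\pi_O$ embeds $L$ as a direct summand of $k[O]$.

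The module $k[O]$ is indecomposable, because its fixed space is a line and every non-zero finite $k[[G]]$-module has a non-zero fixed vector. So $\pi_O|_L$ is an isomorphism, that is,
$$k[X]=L\oplus k[X\setminus O].$$
As $\beta(L)=0$, the map $k[X\setminus O]\to M$ is still a split epimorphism. This contradicts minimality. ∎

**Lemma 3 (finite quotient; [ZM], [R, Theorem 6.6.1]).** *Let $G$ act on a pro-$p$ tree $S$ with $\Gamma=G\backslash S$ finite, and let $D$ be a maximal subtree of $\Gamma$. Choose, as usual, lifts $\tilde m\in S$ of all $m\in\Gamma$, and elements $g_e\in G$, such that*
$$d_0\tilde e=\widetilde{d_0e},\qquad d_1\tilde e=g_e\,\widetilde{d_1e},\qquad g_e=1\ \text{ for } e\in D.$$
*Put $\mathcal G(m)=G_{\tilde m}$, with edge maps $h\mapsto h$ and $h\mapsto g_e^{-1}hg_e$. Then the map $\Pi_1(\mathcal G,\Gamma)\to G$ that is the inclusion on vertex groups and sends each stable letter $t_e$ to $g_e$ is an isomorphism. In particular $(\mathcal G,\Gamma)$ is proper.*

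This is classical. A short proof is included in the Appendix.

## 3. Construction of the tree

Let $G$ be a finitely generated pro-$p$ group acting on a pro-$p$ tree $T$ with vertex set $V$. Let $W\subseteq V$ be a non-empty finite union of orbits. For an open normal subgroup $U$ of $G$, put
$$P_U=k[[W]]\big/[U,I(W)].$$
This $G$-module contains $I(W)_U$ with codimension one.

For $w\in W$, the map $u\mapsto(u-1)w$ is a homomorphism $U\to I(W)_U$ that does not depend on $w$. The quotient of $P_U$ by its image is $k[U\backslash W]$. Hence the Frattini subgroup $\Phi(U)$ acts trivially on $P_U$, and
$$\dim I(W)_U\le d(U)+|U\backslash W|-1<\infty.\tag{1}$$

Let $Q_U$ be the image of $W$ in $P_U$, and let $Y_U=U\backslash(Q_U\times Q_U)$ for the diagonal action. Both are finite $G$-sets. Write $[a,b]$ for the class of $(a,b)$, and define the $G$-map
$$\beta:k[Y_U]\to I(W)_U,\qquad [a,b]\mapsto b-a.$$
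A *frame* is an invariant subset $X\subseteq Y_U$ for which $\beta:k[X]\to I(W)_U$ is an isomorphism.

**Proposition 4.** *Suppose that every $G_v$, $v\in V$, fixes a point of $Q_U$. Then the projection $I(W)\to I(W)_U$ extends to a $G$-module map $\rho:I(V)\to I(W)_U$, and $Y_U$ contains a frame.*

*Proof.* By Lemma 1, the natural map $W\to Q_U$ extends to a $G$-map $r:V\to Q_U$. Its linear extension $k[[V]]\to P_U$ restricts to the required map $\rho$.

By (T), there is a $G$-module map $\sigma:I(V)\to k[Y_U]$ with
$$\sigma(\delta t)=[rd_0t,\,rd_1t]-[rd_0t,\,rd_0t]\qquad(t\in T).$$
Then $\beta\sigma(\delta t)=rd_1t-rd_0t=\rho(\delta t)$, so $\beta\sigma=\rho$. As $U$ acts trivially on $k[Y_U]$, the restriction $\sigma|_{I(W)}$ factors through $I(W)_U$. The resulting map is a section of $\beta$. Now apply Lemma 2. ∎

**Proof of Theorem A(a).** Take $W=Gv_1\sqcup\dots\sqcup Gv_n$. Every $G_v$ fixes a point of $W$, so every $Y_U$ contains a frame.

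For $U'\le U$, the image $X\subseteq Y_U$ of a frame $X'\subseteq Y_{U'}$ is a frame. Indeed, taking $U$-coinvariants in $k[X']\cong I(W)_{U'}$ shows that the composite
$$k[U\backslash X']\twoheadrightarrow k[X]\to I(W)_U$$
is an isomorphism. So the sets of frames form an inverse system of non-empty finite sets, and we can choose a compatible family of frames $(X_U)$.

The surjections $W\times W\to Y_U\to(U\backslash W)\times(U\backslash W)$ show that $\varprojlim Y_U=W\times W$. Thus $X=\varprojlim X_U$ is a closed invariant subset of $W\times W$, and $(a,b)\mapsto b-a$ gives an isomorphism
$$k[[X]]=\varprojlim k[X_U]\ \xrightarrow{\ \sim\ }\ \varprojlim I(W)_U=I(W).\tag{2}$$
This says exactly that $S=W\sqcup X$, with $(a,b)$ an edge from $a$ to $b$, is a pro-$p$ tree.

By (1) and (2),
$$|G\backslash X|=\dim I(W)_G\le d(G)+n-1,$$
so Lemma 3 gives the decomposition of $G$.

The stabilizer of an edge $(a,b)$ is $G_a\cap G_b$. If it equals $G_a$ or $G_b$, then $G_a=G_b$ by maximality. Then $a$ and $b$ lie in the same orbit, and the edge projects to a loop. Hence the graph of groups is reduced. ∎

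## 4. The edge groups

**Lemma 5.** *Let a pro-$p$ group $H$ act on a pro-$p$ tree $T$, fixing vertices $a$ and $b$. Let $\phi:I(V)\to k$ be linear and $H$-invariant, with $\phi(b-a)\ne0$. Then $H$ fixes an edge $e$ with $\phi(\delta e)\neq0$.*

*Proof.* The set $C=\{t\in T:\phi(\delta t)\ne0\}$ is clopen, $H$-invariant and disjoint from $V$. The projection $\mu$ of $\delta^{-1}(b-a)$ to $k[[C]]$ is $H$-fixed, and $\phi(\delta\mu)=\phi(b-a)\neq0$.

Suppose that $H$ has no fixed point in $C$. Then $\phi\delta|_C$ factors through a finite quotient $H$-set $\bar C$ without fixed points. The image of $\mu$ in $k[\bar C]$ is a linear combination of orbit sums. Each orbit has length divisible by $p$, and $\phi\delta$ is constant on it. So $\phi(\delta\mu)=0$, a contradiction. ∎

**Proof of Theorem A(b).** Let $H$ be the stabilizer of $(a,b)\in X$. By (2), $I(W)_U\cong k[U\backslash X]$. Compose the map $\rho$ of Proposition 4 with the coordinate projection to the orbit of $(a,b)$. This gives a $G$-module map
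$$\lambda:I(V)\to k[G/HU]\qquad\text{with}\qquad\varepsilon\lambda(b-a)=1.$$

By Lemma 5, $H$ fixes an edge $e$ of $T$ with $\varepsilon\lambda(\delta e)\ne0$. The vector $\lambda(\delta e)$ is fixed by $G_e$ and has non-zero coefficient sum, so $G_e$ fixes some coset $gHU$. Hence
$$HU\le G_eU\le g(HU)g^{-1}.$$
Comparing indices gives $G_eU=HU$. ∎

**Proof of Theorem A(c).** By (b), each edge group $H$ lies in the closure of the set of edge stabilizers. This settles case 1.

In case 2, take $U$ inside the given open subgroup. Then $G_e=H(G_e\cap U)=H$.

In case 3, let $T'$ be the standard graph of the given decomposition. It is a pro-$p$ tree [R, Theorem 6.3.5] with finitely many edge orbits, and its vertex set can be identified with the $G$-space $W$. The proof of (b) applies to any pro-$p$ $G$-tree whose vertex set contains $W$ and whose vertex stabilizers all fix points of $W$. Apply it to $T'$, keeping the same $S$. As in case 1, $H$ is an edge stabilizer of $T'$, and hence of $T$. ∎

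This completes the proof of Theorem A.

## 5. Why the printed wording must be corrected

**Example 6 (edge groups need not be stabilizers).** Let $G$ be the free pro-$p$ group on $a,b$. Put
$$A_i=\langle a^{p^i}\rangle,\qquad B=\langle b\rangle,\qquad B_m=\langle A_m,B\rangle.$$
For $m\ge1$, consider the path of groups
$$A_0\ \overset{A_1}{\text{———}}\ A_1\ \overset{A_2}{\text{———}}\ \cdots\ \text{———}\ A_{m-1}\ \overset{A_m}{\text{———}}\ B_m .$$
Its fundamental group is $G$, because homomorphisms from $A_0$ and $B_m$ to a pro-$p$ group that agree on $A_m$ extend uniquely to $G$. Let $T_m$ be its standard pro-$p$ tree.

Define a $G$-morphism $T_{m+1}\to T_m$ by sending the edge $gA_{m+1}$ and its ends $gA_m$, $gB_{m+1}$ to the vertex $gB_m$, and by the identity elsewhere. Inverse limits of profinite modules are exact, so $T=\varprojlim T_m$ is a pro-$p$ tree. It consists of:

- the vertex orbits $G/A_i$ for $i\ge0$;
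- the edge orbits $G/A_i$ for $i\ge1$;
- one further vertex orbit, $\varprojlim G/B_m=G/B$.

The action is faithful, since $A_0\cap B=1$. There are two conjugacy classes of maximal vertex stabilizers, those of $A_0$ and $B$. **Every stabilizer of a point of $T$ is isomorphic to $\mathbb Z_p$.**

The quoted statement would make $G$ the fundamental group of a proper finite graph of groups $(\mathcal G,\Gamma)$ with all vertex and edge groups isomorphic to $\mathbb Z_p$. Each edge group would then be open in the adjacent vertex groups. By connectedness of a maximal subtree, the intersection $C$ of all the groups $\mathcal G(m)\le G$ is open in each of them.

The vertex groups centralize $C$. For each stable letter $t_e$, both $C$ and $t_e^{-1}Ct_e$ lie in the procyclic group $\mathcal G(d_1e)$, so one contains the other. Conjugate nested subgroups of a profinite group are equal, as one sees in finite quotients. Thus $C\cong\mathbb Z_p$ is normal in $G$. This is impossible, since a non-abelian free pro-$p$ group has no non-trivial procyclic normal subgroup.

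The correct decomposition here is $G=A_0\amalg B$. Its edge group is $1=\bigcap A_i$, in agreement with Theorem A(b).

*Remark.* Requiring a closed edge set does not help. Let $L$ be the Cayley graph of $\mathbb Z_p$ with respect to $1$, a pro-$p$ tree, with trivial $G$-action. Define $h:T\setminus(G/B)\to L$ by sending the vertices $gA_i$ to $i$ and the edges $gA_i$ to the edge from $i-1$ to $i$. Then
$$T'=\{(t,h(t)):t\notin G/B\}\ \cup\ (G/B\times L)\ \subseteq\ T\times L$$
is a profinite graph with closed edge set, and all its stabilizers are isomorphic to $\mathbb Z_p$. The projection $(T',G/B\times L)\to(T,G/B)$ is an isomorphism on relative chains, and $G/B\times L\to G/B$ is an isomorphism on homology. So $T'$ is a pro-$p$ tree, and it is again a counterexample.

**Example 7 (vertex groups need not be finitely generated).** Let $N=k[[\mathbb Z_p]]$ and $G=(N\rtimes\mathbb Z_p)\amalg\mathbb Z_p$. This 3-generator group is the fundamental group of a graph with one vertex group $N$ and two loops, with edge groups $N$ and $1$. It acts faithfully on the standard tree. All vertex stabilizers are conjugate to $N$, which is not finitely generated.

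Finite generation does hold in Theorem A if $d(G_e)$ is bounded over the edges $e$ of $T$. By (b), the same bound holds for the edge groups. Moreover
$$\sum_v d(\mathcal G(v))\le d(G)+\sum_e d(\mathcal G(e)),$$
because homomorphisms $\mathcal G(v)\to k$ that agree on the edge groups extend to $G$.

## 6. Proof of Theorem B

This section is not needed for Theorem A.

**Claim.** *There are a pro-$p$ $G$-tree $S$ with finite quotient, in which every $G_v$ ($v\in V$) fixes a vertex, a maximal edge stabilizer $H$ of $S$, and an edge $e$ of $T$ with $H\le G_e$, such that one of the following holds:*

- *(i) $G\backslash S$ has one vertex;*
- *(ii) $G\backslash S$ has one edge and two vertices, and $G_e$ contains no vertex stabilizer of $S$.*

*Proof.* If the maximal vertex stabilizers of $T$ are all conjugate, Theorem A(a), (b) gives (i). Here $S$ has an edge because $G$ fixes no vertex of $T$.

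Otherwise let $G_{w_0}$ and $G_{w_1}$ be non-conjugate maximal vertex stabilizers. Let $Z_j$ be the set of vertices fixed by some conjugate of $G_{w_j}$. The sets $Z_0$ and $Z_1$ are closed and invariant, and they are disjoint by maximality. Lemma 1 gives a $G$-invariant map $f:V\to k$ with $f=j$ on $Z_j$.

*Finite approximations.* Put $U_1=G$ and $U_{i+1}=\Phi(U_i)$. These open normal subgroups form a base at $1$. As $G/U_{i+1}$ is finite, there is a finite union of orbits $W_i\subseteq V$, containing $w_0$ and $w_1$, such that every $G_v$ lies in $G_wU_{i+1}$ for some $w\in W_i$.

Since $\Phi(U_i)$ acts trivially on $P_{U_i}$, Proposition 4 applies to $(W_i,U_i)$. The resulting frame is the edge set of a finite $G$-graph $\Delta_i$ with vertex set $U_i\backslash W_i$. Every $G_v$ fixes a vertex of $\Delta_i$.

For $m\le i$, the chain complex of $U_m\backslash\Delta_i$ is the natural map
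$$I(W_i)_{U_m}\to k[U_m\backslash W_i].$$
In particular $\Delta_i$ is connected. The map $k[[W_i]]\to P_{U_m}$, with $P_{U_m}$ formed from $W_i$, factors through $k[U_{m+1}\backslash W_i]$. Therefore
$$H_1(U_{m+1}\backslash\Delta_i;k)\to H_1(U_m\backslash\Delta_i;k)\quad\text{is zero for }m<i.\tag{3}$$

Choose a simple path from $Gw_0$ to $Gw_1$ in $G\backslash\Delta_i$. The value of $f$ changes along some edge of this path. Lift that edge to an edge $x_i$ of $\Delta_i$, with ends $U_ia_i$ and $U_ib_i$, so that $f(a_i)\ne f(b_i)$.

Form $\Sigma_i$ from $\Delta_i$ by collapsing each component of $\Delta_i\setminus Gx_i$ to a point. Collapsing commutes with passing to the quotient by $U_m$, and it is surjective on $H_1$. So (3) also holds for $\Sigma_i$. The graph $G\backslash\Sigma_i$ is either a loop or a segment whose two ends are the images of $w_0$ and $w_1$.

*The limit.* For fixed $m$, the $G$-graphs $U_m\backslash\Sigma_i$, with the image of $x_i$ marked, fall into finitely many isomorphism types. Pass to a diagonal subsequence of the indices $i$ along which, for each $m$, the type is eventually a constant $S_m$. Then $U_m\backslash S_{m+1}\cong S_m$.

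By connectedness and (3), $S=\varprojlim S_m$ is a pro-$p$ tree. It has a single orbit of edges. Let $H$ be the stabilizer of the marked edge; it is maximal because all edge stabilizers are conjugate. By compactness, every $G_v$ fixes a vertex of $S$. Likewise, if $G\backslash S$ is a segment, then $G_{w_0}$ and $G_{w_1}$ fix vertices in different orbits.

Let $(a,b)\in V\times V$ be a cluster point of the subsequence $(a_i,b_i)$. Then $f(a)\ne f(b)$. For each $m$, the group $H$ fixes $U_ma_i$ and $U_mb_i$ for all large $i$ in the subsequence. Hence it fixes $U_ma$ and $U_mb$ for all $m$, and so it fixes $a$ and $b$.

By Lemma 5, $H$ fixes an edge $e$ of $T$ with $f(d_0e)\ne f(d_1e)$. The ends of $e$ do not both lie in $Z_0$, nor both in $Z_1$. So $G_e$ contains no conjugate of $G_{w_0}$ or $G_{w_1}$. This gives (i) if $G\backslash S$ is a loop and (ii) if it is a segment. ∎

**Proof of Theorem B.** The group $K=G_e$ fixes a vertex $s$ of $S$. Let $Z$ be the non-empty closed set of ends of $H$-fixed edges of $S$.

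We have $s\in Z$. Otherwise Lemma 1 would give an $H$-invariant function on the vertices of $S$ equal to $0$ on $Z$ and to $1$ at $s$. By Lemma 5 this function would change along some $H$-fixed edge, which is absurd.

So $H$ fixes an edge $y$ at $s$, and $G_y=H$ by maximality. Reversing the orbit of $y$ if necessary, assume that $d_0y=s$. Apply Lemma 3 with $s$ and $y$ among the lifts, and recall that $H\le K\le G_s$.

In case (ii) we get $G=G_s\amalg_HB$, where $B=G_{d_1y}$. Then also
$$G=G_s\amalg_K\langle K,B\rangle.$$
Indeed, take homomorphisms on $G_s$ and $\langle K,B\rangle$ that agree on $K$. Their restrictions to $G_s$ and $B$ extend uniquely to $G$, and the extension agrees with the second homomorphism on both $K$ and $B$. The splitting is non-trivial because $K$ contains neither $G_s$ nor $B$.

In case (i) we get $G=\mathrm{HNN}(A,H,t)$, where $t$ is the stable letter of $y$ and $A$ is generated by $G_s$ and the other stable letters. The same check of the universal property gives
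$$G=\mathrm{HNN}\big(\langle A,t^{-1}Kt\rangle,\,K,\,t\big).\qquad∎$$

## Appendix: proof of Lemma 3

The edge set of $S$ is a finite union of orbits, so it is closed. By (T), every $k$-valued function on the edges equals $h\delta$ for a function $h$ on the vertices, unique up to a constant. Let $\varphi:\Pi=\Pi_1(\mathcal G,\Gamma)\to G$ be the given map.

*Surjectivity.* Suppose that a homomorphism $\chi:G\to k$ kills $\varphi(\Pi)$. Then $h(g\tilde v)=\chi(g)$ is well defined and $h\delta=0$. So $h$ is constant and $\chi=0$. As $G$ is pro-$p$, the map $\varphi$ is onto.

*Injectivity.* Let $S'=\bigsqcup_{m\in\Gamma}\Pi/\mathcal G(m)$, where the edge $g\mathcal G(e)$ runs from $g\mathcal G(d_0e)$ to $gt_e\mathcal G(d_1e)$. The map $\varphi$ is injective on each $\mathcal G(m)$. Hence $N=\ker\varphi$ acts freely on $S'$, and $N\backslash S'=S$.

Let $\chi:N\to k$ be a homomorphism. Lemma 1, with $W=\emptyset$, gives a function $f$ on the vertices of $S'$ such that
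$$f(uz)=\chi(u)+f(z)\qquad(u\in N).$$
Then $f\delta$ is $N$-invariant, so it descends to the edges of $S$. After subtracting from $f$ a function pulled back from $S$, we may assume that $f\delta=0$.

Using the edges of $D$, we see that $F(g)=f(g\mathcal G(v))$ does not depend on $v$. It follows that $F$ is invariant under right multiplication by all vertex groups and all $t_e$. These generate $\Pi$, so $f$ is constant and $\chi=0$. As $N$ is pro-$p$, we conclude that $N=1$. ∎
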